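\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newcommand{\CB}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\g}{\mathfrak{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Bochnak--Kucharz\\ rational approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a holomorphic map from a compact holomorphically convex subset of an
affine algebraic manifold into a homogeneous space of a complex linear algebraic
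group. Bochnak and Kucharz showed that it is a uniform limit of regular maps
exactly when its homotopy class contains a regular map. Their argument rests on
Grauert's Oka principle and on a rational version of Gromov's sprays. We give a
short proof that uses neither. Its analytic tools are Cartan's theorem~B, the
Oka--Weil theorem, and linear ordinary differential equations.
\end{abstract}

\section{Introduction}\label{sec:1}

We work over $\CB$ and keep the terminology of \cite{BK}. Thus an
\emph{algebraic manifold} is a nonsingular algebraic variety, and a
\emph{regular map} is a morphism of varieties. Topological terms not preceded by
the word Zariski have their Euclidean meaning. A variety with a transitive regular
action of an algebraic group $G$ is called \emph{homogeneous} for $G$.

Suppose that $X$ and $Y$ are algebraic manifolds and $K\subseteq X$ is compact.
We call a map $K\to Y$ \emph{holomorphic} when it extends holomorphically to an
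open neighborhood of $K$ in $X$, and \emph{regular} when it extends to a regular
map on a Zariski open neighborhood. \emph{Approximation} means uniform
approximation on $K$, for any metric defining the topology of $Y$. Homotopies
$K\times[0,1]\to Y$ are only required to be continuous.

Our aim is to give a simple proof of the following result of Bochnak and Kucharz
\cite[Theorem~1.1]{BK}.

\begin{theorem}\label{th-main}
Let $K$ be a compact holomorphically convex subset of an affine algebraic manifold
$X$, and let $f\colon K\to Y$ be a holomorphic map into an algebraic manifold $Y$
that is homogeneous for a linear algebraic group $G$. The following are equivalent:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $f$ is a uniform limit of regular maps $K\to Y$.
\item The homotopy class of $f$ contains a regular map $K\to Y$.
\end{enumerate}
\end{theorem}

The substantial implication is (b)$\Rightarrow$(a), and its proof in \cite{BK} has
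two parts. First, Grauert's Oka principle \cite{Gra,Ram} is quoted to replace a
continuous homotopy by a homotopy through holomorphic maps. Second, that homotopy
is lifted to a vector bundle by means of composed \emph{cascades}, a rational
variant of the sprays of Gromov \cite{Gro} and Forstneri\v{c} \cite{F06}. The
cascades come from Chevalley's theorem that connected linear algebraic groups are
rational. The recent work of Kusakabe and Miyazaki \cite{KM} on meromorphic
approximation follows the same pattern. By far the deepest ingredient is the Oka
principle, whose usual proofs combine nonlinear gluing with an elaborate
induction, see \cite{Car,F17,Stu}.

Here we prove directly the case of the Oka principle that is needed
(Theorem~\ref{th-hom}). Embed $X$ in $\CB^N$. A continuous homotopy can be made
real analytic, and it is then a holomorphic function of $z$, $t$ and $N$ further
variables $w_j$, which stand for $\bar z_j$. We remove the $w_j$ one at a time, by
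acting on the homotopy with a solution $b$ of an equation
\[
  b^{-1}\,\partial b/\partial w_j=\alpha .
\]
In one variable there is no integrability condition, so $\alpha$ can be joined to
$0$ by the segment $s\alpha$. Differentiation in $s$ makes the equation linear,
and theorem~B solves it. When all the $w_j$ are gone, the homotopy is holomorphic
in $z$ \emph{and} in $t$. For this reason one integration in $t$ can take the
place of the cascades, and the Oka--Weil theorem finishes the proof. Chevalley's
rationality theorem is not needed either.

The statement of Theorem~\ref{th-hom} is known. We have not met this proof of it,
but its components have familiar sources. Treating one variable at a time is the
scheme of the Dolbeault--Grothendieck lemma, and differentiating along a segment
is Moser's method \cite{Mos}. Solving a gauge equation through its linearization
is also a known idea; compare the transport version of the Oka principle due to
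Bohr and Paternain \cite{BP}. Factoring a map into $G$ into maps close to the
identity is the classical device in Runge theorems for Lie groups \cite{Car}, and
the use of a rational chart to approximate the factors is taken from \cite{BK}.

\section{Elimination of conjugate variables}\label{sec:2}

We begin by listing the textbook results to be used.

\begin{enumerate}[label=\normalfont(F\arabic*)]
\item\label{F1} A compact polynomially convex set $L\subseteq\CB^m$ has a basis of
Stein open neighborhoods, and every function holomorphic near $L$ is a uniform
limit on $L$ of polynomials (the Oka--Weil theorem), see \cite[Section~2.7]{Hor}.

\item\label{F2} Every holomorphic affine bundle over a Stein manifold has a
holomorphic section. Here an affine bundle is a fiber bundle with fiber $\CB^r$
and affine transition maps. The obstruction to a section lies in $H^1$ of the
associated vector bundle, which vanishes by theorem~B \cite[Section~7.4]{Hor}.

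\item\label{F3} If $X$ is a closed complex submanifold of $\CB^N$, then holomorphic
functions on $X$ extend to $\CB^N$, and $X$ is a holomorphic retract of an open
neighborhood. Both are standard consequences of theorem~B, see
\cite[Section~7.4]{Hor} and \cite[Theorem~3.3.3]{F17}.

\item\label{F4} Homogeneous varieties for linear algebraic groups are
quasiprojective, and a connected commutative linear algebraic group is isomorphic
to some $\CB^k\times(\CB^\times)^l$, see \cite{Bor}.
\end{enumerate}

We also use the fact that a linear ordinary differential equation with holomorphic
coefficients on a convex domain in $\CB$ has exactly one solution with a given
initial value. This solution exists on the whole domain and depends holomorphically
on parameters.

\begin{notation}\label{not-G}
From now on $G\subseteq\GL_n(\CB)$ is a linear algebraic group, $\g$ is its Lie
algebra, and $Y$ is homogeneous for $G$. If $\xi(s)$ has values in $\g$, then the
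solution of the matrix equation $\partial_sb=b\xi$, $b(0)=1$, has values in $G$.
For $\xi\in\g$ and $y\in Y$ put
\[
  \xi\cdot y\coloneqq\frac{d}{ds}\Big|_{s=0}\exp(s\xi)\cdot y\in T_yY.
\]
Let $b$ and $F$ be holomorphic maps from an open subset of $\CB^m$ into $G$ and
$Y$, respectively, and let $\partial$ be the derivative in one of the coordinates.
By the chain rule, $\partial(b\cdot F)$ is the image of
$(b^{-1}\partial b)\cdot F+\partial F$ under the derivative of $y\mapsto b\cdot y$.
Hence, for a $\g$-valued map $\xi$,
\begin{equation}\label{eq-rule}
  \partial F=-\xi\cdot F\quad\text{and}\quad\partial b=b\xi
  \qquad\text{imply}\qquad\partial(b\cdot F)=0.
\end{equation}

Sending a line to the orthogonal projection onto it embeds $\PB^m$ real
analytically in the space of Hermitian matrices. By \ref{F4} we may therefore view
$Y$ as a real analytic submanifold of some $\R^q$. We fix an open tubular
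neighborhood $T\subseteq\R^q$ of $Y$. Its normal projection $\rho\colon T\to Y$ is
a real analytic retraction.
\end{notation}

\begin{lemma}\label{lem-lift}
Let $F\colon W\to Y$ be a holomorphic map on a Stein manifold $W$. Every
holomorphic section $\sigma$ of $F^*TY$ equals $\xi\cdot F$ for some holomorphic
map $\xi\colon W\to\g$.
\end{lemma}

\begin{proof}
The orbit maps $G\to Y$ are submersions, so $(x,\xi)\mapsto\xi\cdot F(x)$ is a
surjection of vector bundles $W\times\g\to F^*TY$. The preimage of $\sigma$ is an
affine bundle over $W$, and \ref{F2} applies.
\end{proof}

The next two lemmas solve differential equations on a family of discs whose
centers vary only continuously.

\begin{definition}
A \emph{tube} over an open set $U\subseteq\CB^m$ is a set of the form
\[
  \Omega=\{(p,w)\in U\times\CB : |w-h(p)|<\varepsilon\},
\]
where $h\colon U\to\CB$ is continuous and $\varepsilon>0$. Note that $U$ is covered
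by the open sets $U_c\coloneqq\{p\in U:(p,c)\in\Omega\}$, $c\in\CB$.
\end{definition}

\begin{lemma}\label{lem-lin}
Let $\Omega$ be a tube over a Stein open set $U$, and let
$A\colon\Omega\to\operatorname{End}(\CB^r)$ and $v\colon\Omega\to\CB^r$ be
holomorphic. Then the equation $\partial_wu+Au=v$ has a holomorphic solution
$u\colon\Omega\to\CB^r$.
\end{lemma}

\begin{proof}
For fixed $p\in U$, the solutions on the disc $|w-h(p)|<\varepsilon$ form an affine
space $S_p$. If $p\in U_c$, evaluation at $w=c$ identifies $S_p$ with $\CB^r$. The
solution $u_c(p,w,y)$ with value $y$ at $c$ is found by integrating along the
segment $[c,w]$, so it is affine in $y$ and holomorphic in $(p,w,y)$. Thus the
spaces $S_p$ form a holomorphic affine bundle over $U$, with transition maps
$y\mapsto u_c(p,c',y)$ over $U_c\cap U_{c'}$. By \ref{F2} this bundle has a
holomorphic section. If the section is given over $U_c$ by $y_c\colon U_c\to\CB^r$,
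then $u(p,w)\coloneqq u_c(p,w,y_c(p))$ does not depend on $c$ and is the required
solution.
\end{proof}

\begin{lemma}\label{lem-gauge}
Let $\Omega$ be a tube over a Stein open set $U$, and let $\beta\colon\Omega\to\g$
and $\tau\colon U\to\CB$ be holomorphic. Then there is a holomorphic map
$b\colon\Omega\to G$ such that
\[
  b^{-1}\partial_wb=\tau\beta,\qquad\text{and}\qquad
  b(p,w)=1\ \text{ whenever }\tau(p)=0.
\]
\end{lemma}

\begin{proof}
Introduce a new variable $s\in\CB$. The set $\Omega\times\CB$ is a tube over the
Stein set $U\times\CB$, so Lemma~\ref{lem-lin} provides a holomorphic map
$\xi\colon\Omega\times\CB\to\g$ with
\begin{equation}\label{eq-xi}
  \partial_w\xi+[s\tau\beta,\xi]=\beta.
\end{equation}
Define a holomorphic map $B\colon\Omega\times\CB\to G$ by $\partial_sB=\tau B\xi$
and $B|_{s=0}=1$. Clearly $B=1$ wherever $\tau=0$. Since $\tau$ does not depend on
$w$, the map $\gamma\coloneqq B^{-1}\partial_wB$ satisfies
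\[
  \partial_s\gamma=-\tau\xi\gamma+\tau B^{-1}\partial_w(B\xi)
  =\tau\bigl(\partial_w\xi+[\gamma,\xi]\bigr),\qquad\gamma|_{s=0}=0.
\]
For fixed $(p,w)$ this is a linear initial value problem for $\gamma$ in the
variable $s$. By \eqref{eq-xi}, $s\tau\beta$ is also a solution. Hence
$\gamma=s\tau\beta$, and we take $b\coloneqq B|_{s=1}$.
\end{proof}

We can now make a homotopy holomorphic in all its variables.

\begin{theorem}\label{th-hom}
Let $K\subseteq\CB^N$ be a compact polynomially convex set, and let
$f_0,f_1\colon V\to Y$ be holomorphic maps on an open neighborhood $V$ of $K$ whose
restrictions to $K$ are homotopic. Then there is a holomorphic map $F$ from an open
neighborhood of $K\times[0,1]$ in $\CB^N\times\CB$ into $Y$ such that
$F(z,0)=f_0(z)$ and $F(z,1)=f_1(z)$ for all $z$ near $K$.
\end{theorem}

\begin{proof}
For $j=0,\ldots,N$ set
\[
  L_j\coloneqq\{(z,t,\bar z_1,\ldots,\bar z_j):z\in K,\ t\in[0,1]\}
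  \subseteq\CB^N\times\CB\times\CB^j.
\]
This compact set is the intersection of its convex hull with
$K\times\CB\times\CB^j$. Since $K$ and all compact convex sets are polynomially
convex, so is $L_j$. We prove the following assertion by descending induction on
$j$; the case $j=0$ is the theorem.
\begin{enumerate}[leftmargin=3em]
\item[$(\ast_j)$] There is a holomorphic map $F\colon W\to Y$ on an open
neighborhood $W\subseteq V\times\CB\times\CB^j$ of $L_j$ such that
$F(z,t,w_1,\ldots,w_j)=f_t(z)$ at all points of $W$ with $t\in\{0,1\}$.
\end{enumerate}

\emph{Proof of $(\ast_N)$.} Let $H\colon K\times[0,1]\to Y\subseteq\R^q$ be a
homotopy from $f_0|_K$ to $f_1|_K$. The map $H-(1-t)f_0-tf_1$ vanishes for
$t\in\{0,1\}$. It is therefore a uniform limit of maps $t(1-t)P$, where $P$ is an
$\R^q$-valued polynomial in $\operatorname{Re}z$, $\operatorname{Im}z$, $t$: cut
it off near $t=0$ and $t=1$, divide by $t(1-t)$, and apply the Weierstrass theorem.
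For a good enough $P$, the map
\[
  \Phi(z,t)\coloneqq\rho\bigl((1-t)f_0(z)+tf_1(z)+t(1-t)P(z,t)\bigr)
\]
is defined and real analytic near $K\times[0,1]$ in $\CB^N\times\R$, and
$\Phi(z,t)=f_t(z)$ for $t\in\{0,1\}$.

Expand $\Phi$ locally, in holomorphic charts of $Y$, as a power series in
$z,t,\bar z$, and replace $\bar z$ by an independent variable $w\in\CB^N$. We get
holomorphic maps on small balls centered on the maximal totally real subspace
$\Lambda=\{t\in\R,\ w=\bar z\}$. A nonempty intersection of two such balls is
convex and meets $\Lambda$. By the identity theorem, these maps therefore define a
single holomorphic map $F$ near $L_N$, with $F(z,t,\bar z)=\Phi(z,t)$. For
$t\in\{0,1\}$, the equality $F(z,t,w)=f_t(z)$ holds when $w=\bar z$, hence also for
all nearby $(z,w)$, again by the identity theorem. Shrinking the domain of $F$
gives $(\ast_N)$.

\emph{Proof that $(\ast_j)$ implies $(\ast_{j-1})$.} Write
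$p=(z,t,w_1,\ldots,w_{j-1})$, $w=w_j$, and $\tau(p)=t(1-t)$. By \ref{F1} we may
assume that $W$ is Stein. The section $\partial_wF$ of $F^*TY$ vanishes for
$t\in\{0,1\}$, so it is divisible by $\tau$. Lemma~\ref{lem-lift} yields a
holomorphic map $\beta\colon W\to\g$ with
\[
  \partial_wF=-\tau\beta\cdot F.
\]
Now $L_j$ is the graph of $h(p)=\bar z_j$ over $L_{j-1}$. By compactness and
\ref{F1}, $W$ contains a tube $\Omega$, defined by this $h$, over a Stein open
neighborhood $U$ of $L_{j-1}$. Take $b\colon\Omega\to G$ from
Lemma~\ref{lem-gauge}. By \eqref{eq-rule}, $b\cdot F$ is constant on each disc of
$\Omega$, so it defines a map $\tilde F\colon U\to Y$. This map is holomorphic,
because $\tilde F(p)=b(p,c)\cdot F(p,c)$ on $U_c$. If $t\in\{0,1\}$, then $b=1$ and
$\tilde F(p)=f_t(z)$. Thus $\tilde F$ satisfies $(\ast_{j-1})$.
\end{proof}

\begin{remark}
Theorem~\ref{th-hom} also follows from the Oka principle with interpolation
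\cite[Theorem~5.4.4]{F17}, applied to $U\times\CB$ and its submanifold
$U\times\{0,1\}$, where $U$ is a small Stein neighborhood of $K$. A reader willing
to quote the Oka principle, as in \cite{BK}, needs only Notation~\ref{not-G},
Lemma~\ref{lem-lift} and what follows.
\end{remark}

It remains to choose suitable coordinates near the identity of $G$.

\begin{lemma}\label{lem-chart}
Let $d=\dim G$. There is a regular map $\varphi\colon O\to G$ on a Zariski open
neighborhood $O\subseteq\CB^d$ of $0$ that maps some open neighborhood
$O'\subseteq O$ of $0$ biholomorphically onto an open neighborhood of $1$.
\end{lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_d$ be a basis of $\g$. The Zariski closure of
$\exp(\CB\xi_i)$ is a connected commutative algebraic subgroup of $G$, so by
\ref{F4} it is isomorphic to a Zariski open subset of an affine space. The straight
line in that space through the identity element with velocity $\xi_i$ gives a
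rational map $\varphi_i$ from $\CB$ into $G$, regular at $0$, with $\varphi_i(0)=1$
and $\varphi_i'(0)=\xi_i$. Put
$\varphi(x_1,\ldots,x_d)\coloneqq\varphi_1(x_1)\cdots\varphi_d(x_d)$ and apply the
inverse function theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
If a regular map $g\colon K\to Y$ is close enough to $f$, then $\rho((1-t)g+tf)$ is
a homotopy between them. Thus (a) implies (b).

Conversely, let $f$ be homotopic to a regular map $g\colon K\to Y$. Realize $X$ as
a Zariski closed subset of $\CB^N$. Then $K$ is polynomially convex. Indeed, a
point outside $X$ is separated from $K$ by a polynomial vanishing on $X$. A point
of $X\setminus K$ is separated from $K$ by a holomorphic function on $X$, hence by
an entire function \ref{F3}, hence by a polynomial. Composing with the retraction
in \ref{F3}, we extend $f$ and $g$ holomorphically to a neighborhood of $K$
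in~$\CB^N$.

Theorem~\ref{th-hom} now gives a holomorphic map $F\colon U\times D\to Y$ with
$F(z,0)=g(z)$ and $F(z,1)=f(z)$, where $U\subseteq\CB^N$ is a Stein open
neighborhood of $K$ and $D\subseteq\CB$ is a convex open neighborhood of $[0,1]$.
By Lemma~\ref{lem-lift}, $\partial_tF=-\xi\cdot F$ for a holomorphic map
$\xi\colon U\times D\to\g$. Define $b\colon U\times D\to G$ by $\partial_tb=b\xi$
and $b(z,0)=1$. By \eqref{eq-rule}, $b\cdot F$ does not depend on $t$, and so
$f(z)=b(z,1)^{-1}\cdot g(z)$.

Let $\varphi$, $O$, $O'$ be as in Lemma~\ref{lem-chart}. Since $K\times[0,1]$ is
compact, for a large integer $k$ each of the maps
\[
  z\mapsto b\bigl(z,\tfrac{i}{k}\bigr)^{-1}\,b\bigl(z,\tfrac{i-1}{k}\bigr),
  \qquad i=1,\ldots,k,
\]
sends $K$ into $\varphi(O')$. Near $K$ it therefore equals $\varphi\circ v_i$ for a
holomorphic map $v_i$ with values in $O'$. The product of these maps telescopes to
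$b(z,1)^{-1}$, and we obtain
\[
  f(z)=\varphi(v_k(z))\cdots\varphi(v_1(z))\cdot g(z)\qquad\text{for all }z\in K.
\]
By \ref{F1}, there are polynomial maps $P_i\colon\CB^N\to\CB^d$ arbitrarily close
to $v_i$ on $K$. Once they are close enough, the Zariski open sets $P_i^{-1}(O)$
contain $K$, and then
\[
  K\to Y,\qquad z\mapsto\varphi(P_k(z))\cdots\varphi(P_1(z))\cdot g(z)
\]
is a regular map. It tends uniformly to $f$ as the $P_i$ tend to the $v_i$ on $K$.
Thus (b) implies~(a).
\end{proof}

\end{document}
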